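# Binary Nonlinearization of the Matrix Kaup–Newell Hierarchy under Constraints of Any Order and with Arbitrary Eigenvalues

Claude

*Autonomous unpublished manuscript*

> **Summary.** — Binary nonlinearization is carried out for the Kaup–Newell hierarchy with rectangular matrix potentials. The symmetry constraint may have any order, and the usual list of distinct eigenvalues is replaced by an arbitrary constant matrix $A$. All the resulting spatial and temporal flows are proved to be Liouville integrable with polynomial integrals, and their Hamiltonians are found in closed form. For a class of $A$ containing all invertible diagonalizable matrices, the integrals are explicit and every level set, singular or not, is Lagrangian. The spectral invariants alone suffice exactly when the potentials are scalar and $A$ is invertible with one Jordan block per eigenvalue. In all other cases the flows are superintegrable. The involutive solutions obtained are precisely the solutions of finite type.

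## 1. Introduction

Nonlinearization turns a Lax pair into a pair of finite dimensional Hamiltonian systems by tying the potential to the eigenfunctions [1,2]. Its binary version [3] uses the adjoint eigenfunctions too. The central task is to prove that these systems are Liouville integrable.

For the Kaup–Newell hierarchy [4], Ma, Ding, Zhang and Lu [5] treated scalar potentials, the Bargmann constraint and $N$ distinct eigenvalues. Higher-order constraints, $r$-matrices and separation of variables have been studied for various $2\times2$ spectral problems [6–9]. Bargmann constraints with distinct eigenvalues have been treated for the multicomponent AKNS and $N$-wave equations [10,11].

There is also a general theory of rational Lax matrices [12,13], in which Jordan blocks correspond to multiple poles [14]. It gives involutivity in great generality, but its standard completeness theorems impose genericity conditions on the poles or on the spectral curve. For related results on meromorphic Hitchin systems see [15]. Such conditions fail in our problem. The leading coefficient of the Lax matrix has multiple eigenvalues, and the spectral curve may be reducible or non-reduced on the whole phase space.

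Here we remove all three restrictions of [5] at once. The main result, Theorem 3.3, gives Liouville integrability for potentials of any size $p\times s$, constraints of any order $k\ge0$, and any $N\times N$ matrix $A$. The case $N=0$ is that of the stationary flows. We know of no earlier proof in this generality.

Several tools are borrowed. The Lax equations follow the Adler–Kostant–Symes scheme and the moment map construction of [12,13]. The additional integrals are of Gelfand–Tsetlin type [16]. In place of a Jacobian computation we prove that level sets are isotropic by triangularizing the Lax matrix, an idea taken from Ginzburg's proof of the Laumon–Faltings theorem [17]. Degenerate $A$ are reached by a limit of commutative algebras, in the spirit of [18].

Section 2 sets up the hierarchy. Section 3 gives the Hamiltonian structure, the integrals, the integrability theorems and the involutive solutions. Section 4 specializes the results to the setting of [5] and corrects two points there. We work over $\mathbb C$ unless stated otherwise.

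## 2. Lax pairs of the matrix Kaup–Newell hierarchy and some related properties

Let $p,s\ge1$, $n=p+s$ and $\sigma=\mathrm{diag}(I_p,-I_s)$. The spectral problem is

$$\phi_x=U\phi,\qquad U=\lambda\sigma+Q,\qquad Q=\begin{pmatrix}0&q\\ \lambda r&0\end{pmatrix},\tag{2.1}$$

where $q$ is $p\times s$ and $r$ is $s\times p$. We write $u=(q,r)$.

We grade the $n\times n$ matrices of formal Laurent series in $\lambda^{-1}$ as follows. A term with the power $\lambda^j$ has *degree* $2j$ in the diagonal blocks, $2j+1$ in the upper right block, and $2j-1$ in the lower left block. Degrees add under multiplication. Even terms commute with $\sigma$, and odd terms anticommute with it.

The parts of $X$ of positive, zero, negative, non-negative and non-positive degree are denoted by $X_+$, $X_{(0)}$, $X_-$, $X_\ge$, $X_\le$. The symbol $O_j$ stands for terms of degree at most $j$. Note that $X_\ge$ is a polynomial in $\lambda$ which is block upper triangular at $\lambda=0$. Let $[\,\cdot\,]_0$ be the coefficient of $\lambda^0$. The form $\langle X,Y\rangle=[\mathrm{tr}\,XY]_0$ pairs degree $j$ with degree $-j$.

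Let $\mathcal V$ be the set of series $V=\sigma+O_{-1}$ with $V^2=I$. Each of them is uniquely of the form

$$V=g\sigma g^{-1}=\begin{pmatrix}I-2wz&2w\\2z(I-wz)&2zw-I\end{pmatrix},\qquad g=\begin{pmatrix}I&-w\\z&I-zw\end{pmatrix},\tag{2.2}$$

with $z=\sum_{i\ge0}z_i\lambda^{-i}$ and $w=\sum_{i\ge0}w_i\lambda^{-i-1}$. Indeed, $P=(V+I)/2$ is a projection of rank $p$ with $P_{11}$ invertible, and we take $z=P_{21}P_{11}^{-1}$, $w=P_{12}$. Knowing $z_i,w_i$ for $i<k$ is the same as knowing $V$ modulo $O_{-2k-1}$.

By substitution, an equation $\dot V=[Y,V]$ is equivalent to

$$\dot z=Y_{21}+Y_{22}z-zY_{11}-zY_{12}z,\qquad \dot w=-Y_{12}+(Y_{11}+Y_{12}z)w-w(Y_{22}-zY_{12}).\tag{2.3}$$

With $\dot z,\dot w$ standing for these right-hand sides, we have $\mathrm{tr}\,PY=\mathrm{tr}(Y_{11}+Y_{12}z+w\dot z)$. Hence, for fixed $Y$,

$$d\,\mathrm{tr}(VY)=2\,\mathrm{tr}(\dot z\,dw)-2\,\mathrm{tr}(\dot w\,dz).\tag{2.4}$$

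Taking $Y=U$ in (2.3), we see that $V_x=[U,V]$ has exactly one solution $V[u]$ in $\mathcal V$. It is given by $2z_0=r$, $2w_0=q$ and

$$2z_{i+1}=-z_{i,x}-\sum_{j+l=i}z_jqz_l,\qquad 2w_{i+1}=w_{i,x}-\sum_{j+l=i}(qz_jw_l+w_lz_jq).\tag{2.5}$$

Write $V[u]_{12}=\sum b_i\lambda^{-i-1}$ and $V[u]_{21}=\sum c_i\lambda^{-i}$. Modulo polynomials in derivatives of $u$ of order less than $i$,

$$b_i\equiv2w_i\equiv2^{-i}\partial_x^iq,\qquad c_i\equiv2z_i\equiv(-2)^{-i}\partial_x^ir.\tag{2.6}$$

Put $V^{(m)}=(\lambda^{m+1}V[u])_+$ and $W^{(m)}=(\lambda^{m+1}V[u])_\le$, so that $V^{(0)}=U$. The zero curvature equation becomes

$$U_{t_m}=V^{(m)}_x-[U,V^{(m)}]=[U,W^{(m)}]_+.$$

The last expression is the degree one part of $[U,\lambda^{m+1}V[u]]=\lambda^{m+1}V[u]_x$. This gives the matrix Kaup–Newell hierarchy [19]:

$$q_{t_m}=b_{m,x},\qquad r_{t_m}=c_{m,x},\qquad m\ge0.\tag{2.7}$$

Its first nonlinear member is $q_{t_1}=\frac12(q_x-qrq)_x$, $r_{t_1}=-\frac12(r_x+rqr)_x$.

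## 3. Binary nonlinearization of the matrix Lax pairs

### 3.1. Symmetry constraints of arbitrary order

Fix any $N\times N$ matrix $A$, $N\ge0$, and any monic polynomial $f=\sum_{i=0}^kf_i\lambda^i$, $k\ge0$. Let $\Phi$ be an $n\times N$ matrix with row blocks $\Phi_1,\Phi_2$ of heights $p,s$. Let $\Psi=(\Psi_1,\Psi_2)$ be an $N\times n$ matrix, split in the same way.

For a matrix polynomial $X=\sum X_j\lambda^j$, put $X*\Phi=\sum X_j\Phi A^j$ and $\Psi*X=\sum A^j\Psi X_j$. The Lax pairs and adjoint Lax pairs are

$$\Phi_x=U*\Phi,\qquad\Psi_x=-\Psi*U,\tag{3.1}$$

$$\Phi_{t_m}=V^{(m)}*\Phi,\qquad\Psi_{t_m}=-\Psi*V^{(m)}.\tag{3.2}$$

The constraint of order $k$ is

$$\sum_{i=0}^kf_ib_i=\Phi_1A\Psi_2,\qquad\sum_{i=0}^kf_ic_i=\Phi_2\Psi_1.\tag{3.3}$$

For $k=0$ this is the Bargmann constraint $q=\Phi_1A\Psi_2$, $r=\Phi_2\Psi_1$.

The *spatial system* consists of (3.1) and (3.3). By (2.6), it is a system of ordinary differential equations solved for the highest derivatives. Its Cauchy data are in polynomial bijection with the points of

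$$M=\{(\Phi,\Psi,z_0,\dots,z_{k-1},w_0,\dots,w_{k-1})\}=\mathbb C^{2D},\qquad D=nN+kps.$$

We assume $D>0$. The $m$th *temporal system* is the vector field on $M$ obtained from (3.2) and (2.7) by eliminating $x$-derivatives through the spatial system.

Let $y_j$, $0\le j<k$, be the coefficient of $\lambda^j$ in $-2fw$. The passage from the $w_i$ to the $y_j$ is linear and invertible. We put

$$\theta=\mathrm{tr}(\Psi\,d\Phi)-2[f\,\mathrm{tr}(w\,dz)]_0=\mathrm{tr}(\Psi\,d\Phi)+\sum_{j<k}\mathrm{tr}(y_j\,dz_j),\qquad\omega=d\theta.\tag{3.4}$$

Thus $\Phi,z_j$ are positions and $\Psi,y_j$ are momenta. The form $\omega$ does not depend on $A$.

### 3.2. Hamiltonian form of the nonlinearized systems

Let $V^\circ$ be given by (2.2) with $z_i=w_i=0$ for $i\ge k$. Define the Lax matrix on $M$ by

$$L=(fV^\circ)_\ge+T,\qquad T=\bigl(\lambda\Phi(\lambda-A)^{-1}\Psi\bigr)_-=\begin{pmatrix}0&0\\\Phi_2\Psi_1&0\end{pmatrix}+\Phi A(\lambda-A)^{-1}\Psi.\tag{3.5}$$

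For every $Y$ we have $\langle T,Y\rangle=\mathrm{tr}\,\Psi(Y_+*\Phi)$.

By the Schur complement formula,

$$\mathcal P(\lambda,\mu)=\det(\lambda-A)\det(\mu-L(\lambda))$$

is a polynomial. Its coefficients generate the algebra $\mathcal S$ of *spectral invariants*. By Newton's identities, $\mathcal S$ is also generated by the Laurent coefficients of $\mathrm{tr}\,L^j$, $j\ge1$, at $\lambda=\infty$.

We have $f^{-1}L=V^\circ+O_{-2k-1}$. The component of degree $-2k-1$ of the remainder anticommutes with $\sigma$, so $f^{-2}L^2=I+O_{-2k-2}$. The binomial series therefore defines

$$\widetilde V=f^{-1}L\,(f^{-2}L^2)^{-1/2}\in\mathcal V,$$

and

$$[\widetilde V,L]=0,\qquad\widetilde V=V^\circ+O_{-2k-1},\qquad L=f\widetilde V+O_{-2}.\tag{3.6}$$

Put $\sqrt{L^2}=L\widetilde V=f(f^{-2}L^2)^{1/2}$ and

$$H_m=\bigl[\lambda^{m+1}\,\mathrm{tr}\sqrt{L^2}\,\bigr]_0,\qquad m\ge0.\tag{3.7}$$

Only finitely many terms of the binomial series contribute, so $H_m\in\mathcal S$.

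**Theorem 3.1.** *The algebra $\mathcal S$ is Poisson commutative. The spatial system is the Hamiltonian system of $H_0$, and the $m$th temporal system is that of $H_m$.*

**Proof.** At a given point, each $F\in\mathcal S$ has $dF=\langle X,dL\rangle$ for a series $X$ commuting with $L$. For the generator $[\lambda^i\mathrm{tr}L^j]_0$ one takes $X=j\lambda^iL^{j-1}$. We claim that for any such $X$ the Hamiltonian vector field of $F$ satisfies

$$\dot\Phi=X_+*\Phi,\qquad\dot\Psi=-\Psi*X_+,\qquad\dot L=[X_+,L].\tag{3.8}$$

Freeze $X$. Then $F$ has the same differential as

$$\langle X,L\rangle=\mathrm{tr}\,\Psi(X_+*\Phi)+\langle X_\le,fV^\circ\rangle.$$

The first term gives the equations for $\Phi$ and $\Psi$. They imply $\langle\dot T,Y\rangle=\langle T,[Y,X_+]\rangle$ for all $Y=Y_+$. Hence

$$\dot T=[X_+,T]_-=[X_+,L]_-.$$

By (2.4), the differential of the second term is $\sum_j\mathrm{tr}(\dot z_j\,dy_j)-\sum_j\mathrm{tr}(\dot y_j\,dz_j)$, where the dotted quantities are computed from (2.3) with $Y=-X_\le$. So Hamilton's equations give $\dot V^\circ=-[X_\le,V^\circ]+O_{-2k-1}$. Since $L=fV^\circ+O_{-1}$ and $[X,L]=0$,

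$$(f\dot V^\circ)_\ge=-[X_\le,L]_\ge=[X_+,L]_\ge.$$

This proves (3.8). The Lax equation preserves every element of $\mathcal S$, so $\mathcal S$ is commutative.

Next, $\widetilde V$ commutes with $L$ and anticommutes with $d\widetilde V$, so $\mathrm{tr}(L\,d\widetilde V)=0$. For $F=H_m$ we may therefore take $X=\lambda^{m+1}\widetilde V$.

Define $u$ on $M$ by $U=(\lambda\widetilde V)_+$. Along a trajectory of $H_0$, (3.8) gives (3.1) and $\widetilde V_x=[U,\widetilde V]$. Hence $\widetilde V=V[u]$. The second relation in (3.6) shows that the coordinates $z_i,w_i$ equal the differential polynomials (2.5). The degree $-1$ part of the third relation is exactly (3.3). Thus the trajectory through any point solves the spatial system with that point as Cauchy data. By uniqueness, the two systems coincide.

On a joint trajectory of $H_0$ and $H_m$, (3.8) gives (3.2) and $\widetilde V_{t_m}=[V^{(m)},\widetilde V]=-[W^{(m)},\widetilde V]$. Hence $U_{t_m}=(\lambda\widetilde V_{t_m})_+=[U,W^{(m)}]_+$, which is (2.7). A joint trajectory passes through every point, so the vector field of $H_m$ is the temporal system. $\square$

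### 3.3. An involutive system with Lagrangian level sets

Put

$$J=(fV^\circ-\Phi\Psi)_{(0)}=\mathrm{diag}(J_1,J_2).$$

For a constant block diagonal $Y$, the preceding computation shows that $-\mathrm{tr}(JY)$ generates $\dot\Phi=Y\Phi$, $\dot\Psi=-\Psi Y$, $\dot V^\circ=[Y,V^\circ]$. So the entries of $J_1$ and $J_2$ generate actions of $GL_p$ and $GL_s$ which conjugate $L$.

Call $A$ *admissible* if it is invertible and, for each eigenvalue $\alpha$, the corresponding part $A_\alpha$ of its Jordan form is either a single Jordan block or a scalar matrix. A canonical change $(\Phi,\Psi)\mapsto(\Phi C,C^{-1}\Psi)$ brings $A$ to Jordan form without altering $L$ or $J$.

Let $\Phi^\alpha$ and $\Psi^\alpha$ consist of the columns of $\Phi$ and the rows of $\Psi$ belonging to $A_\alpha$. When $A_\alpha=\alpha I_\nu$ with $\nu\ge2$, put $R_\alpha=\Psi^\alpha\Phi^\alpha$. Its entries generate an action of $GL_\nu$ which fixes $L$.

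Let $\mathcal F$ consist of

* the coefficients of $\mathcal P$;
* the coefficients of the characteristic polynomials of all upper left square corners of $J_1$, $J_2$ and the $R_\alpha$, including these matrices themselves.

These functions are in involution. Indeed, each of the groups above fixes $\mathcal S$ and the matrices that generate the other groups. Within one matrix, the characteristic polynomial of the $l\times l$ corner is $GL_l$-invariant. It therefore commutes with all entries of that corner, and so with all functions of smaller corners [16].

**Theorem 3.2.** *Let $A$ be admissible. Every irreducible component of every nonempty level set of $\mathcal F$ is a Lagrangian subvariety of $M$. In particular, $\mathcal F$ contains $D$ functions that are independent on a dense open set.*

We prepare the proof with two lemmas. Let $Z$ be an irreducible variety, $\mathbb K=\mathbb C(Z)$, and $\delta$ the exterior derivative along $Z$. Let $\mathbb F$ be one of the fields $\mathbb K$, $\mathbb K((\tau))$ or $\mathbb C(Z\times\Gamma)$, where $\Gamma$ is a compact Riemann surface. The operator $\delta$ treats $\tau$ and functions on $\Gamma$ as constants.

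Call a square matrix $X$ over $\mathbb F$ *isospectral* if its eigenvalues $\mu_i$ lie in $\mathbb F$ and $\delta\mu_i=0$. For such $X$, choose $h$ over $\mathbb F$ with $h^{-1}Xh$ upper triangular, and set

$$\beta(h)=\mathrm{tr}(X\,\delta h\,h^{-1}),\qquad\Omega(X)=\delta\beta(h).$$

This is a version of the Kirillov form that needs no assumption on the Jordan type.

**Lemma 3.1.** *Let $X$ be isospectral.*

(a) *$\Omega(X)$ does not depend on $h$. If $\delta c=0$, then $\Omega(cX)=c\,\Omega(X)$ and $\Omega(X+cI)=\Omega(X)$.*

(b) *If $g^{-1}Xg$ is block triangular with diagonal blocks $X_i$, then $\Omega(X)=\delta\,\mathrm{tr}(X\,\delta g\,g^{-1})+\sum\Omega(X_i)$.*

(c) *If $X$ is regular at $\tau=0$, so is $\Omega(X)$, and its value there is $\Omega(X|_{\tau=0})$. If $X$ is regular along a prime divisor of $Z\times\Gamma$ that dominates $Z$, so is $\Omega(X)$.*

(d) *If $X-\varphi\psi$ is regular at $\tau=0$, for a column $\varphi$ and a row $\psi$ over $\mathbb K((\tau))$, then so is $\Omega(X)-\delta(\psi\,\delta\varphi)$.*

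**Proof.** (a) For upper triangular $B$ we have $\beta(hB)=\beta(h)+\sum\mu_i\,\delta B_{ii}/B_{ii}$, and the last sum is closed. If $h'$ is another choice, the Bruhat decomposition gives $h'B'=hB\pi$, with $B,B'$ upper triangular and $\pi$ a permutation matrix. Since $\beta(hB\pi)=\beta(hB)$, we get $\delta\beta(h')=\delta\beta(h)$. The other assertions follow because $\mathrm{tr}(\delta h\,h^{-1})$ is closed.

(b) After a constant permutation, the block form is upper triangular. Take $h=g\,\mathrm{diag}(h_i)$, where $h_i$ triangularizes $X_i$.

(c) In both cases the regular functions form a discrete valuation ring $\mathcal O$ that is stable under differentiation along $Z$. By the Iwasawa decomposition, every invertible matrix over $\mathbb F$ is an element of $GL(\mathcal O)$ times an upper triangular matrix. So we may choose $h\in GL(\mathcal O)$, and the assertions follow.

(d) Choose $h\in GL(\mathbb K[[\tau]])$, and put $\varphi'=h^{-1}\varphi$, $\psi'=\psi h$. Then $\varphi'_i\psi'_i-\mu_i$ is regular. If $\varphi'_i\ne0$, the form $\delta\varphi'_i/\varphi'_i$ is closed. It is also regular, because $\varphi'_i$ is a power of $\tau$ times a unit. Modulo regular forms,

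$$\psi\,\delta\varphi=\mathrm{tr}(\varphi\psi\,\delta h\,h^{-1})+\sum_i\psi'_i\,\delta\varphi'_i\equiv\beta(h)+\sum_{\varphi'_i\neq0}\mu_i\frac{\delta\varphi'_i}{\varphi'_i}.$$

Now apply $\delta$. $\square$

Suppose that $X(\lambda)$ has entries in $\mathbb K(\lambda)$, that its poles lie at constant values of $\lambda$, and that $\det(\mu-X)\in\mathbb C(\lambda)[\mu]$. Let $\Gamma$ be the Riemann surface of a splitting field of this polynomial. Then $X$ is isospectral over $\mathbb C(Z\times\Gamma)$.

For $a\in\mathbb C\cup\{\infty\}$, let $\rho_a(X)$ be the sum of the residues of $\Omega(X)\,d\lambda/\lambda$ at the points of $\Gamma$ above $a$, divided by the number of sheets of $\Gamma$. Since the ramification indices above $a$ add up to the number of sheets, they cancel in all the formulas below. By Lemma 3.1(c), poles occur only above $0$, $\infty$ and the poles of $X$. The residue theorem on $\Gamma$, applied at a general point of $Z$, gives

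$$\sum_a\rho_a(X)=0.\tag{3.9}$$

**Lemma 3.2.** (a) *If $Y$ and $Y+\varphi\psi$ are isospectral over $\mathbb K$, then $\Omega(Y+\varphi\psi)=\Omega(Y)+\delta(\psi\,\delta\varphi)$.*

(b) *If all upper left corners of $Y$ are isospectral over $\mathbb K$, then $\Omega(Y)=0$.*

**Proof.** (a) Take $X=Y+\varphi\psi/(1-\lambda)$. Its characteristic polynomial is affine in $1/(1-\lambda)$. It is constant along $Z$ for $\lambda=0$ and $\lambda=\infty$, hence for all $\lambda$. By Lemma 3.1,

$$\rho_0=\Omega(Y+\varphi\psi),\qquad\rho_\infty=-\Omega(Y),\qquad\rho_1=-\delta(\psi\,\delta\varphi).$$

Apply (3.9).

(b) Let $Y_l$ be the $l\times l$ corner, and let $Y'_l$ be obtained from it by replacing the last column by zero. Then $Y'_l$ is block triangular with diagonal blocks $Y_{l-1}$ and $0$, so $\Omega(Y'_l)=\Omega(Y_{l-1})$. Also $Y_l-Y'_l=\varphi\psi$ with constant $\psi$. By (a), $\Omega(Y_l)=\Omega(Y_{l-1})$. Finally, $\Omega(Y_1)=0$. $\square$

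**Proof of Theorem 3.2.** Let $Z$ be an irreducible component of a level set. Since $\mathcal P$ is constant on $Z$, (3.9) applies to $L$. We compute its terms.

*The point $\lambda=0$.* Since $A$ is invertible, $L$ is regular there. By (3.5), $L(0)$ is block upper triangular with diagonal blocks $J_1,J_2$. Lemmas 3.1(b),(c) and 3.2(b) give

$$\rho_0=\Omega(J_1)+\Omega(J_2)=0.$$

*An eigenvalue $\alpha$ of $A$.* Put $\xi=\lambda-\alpha$. We have $\Omega(L)\,d\lambda/\lambda=\Omega(L/\lambda)\,d\xi$, and the polar part of $L/\lambda$ is $\Phi^\alpha(\lambda-A_\alpha)^{-1}\Psi^\alpha$. We claim that

$$\rho_\alpha=\delta\,\mathrm{tr}(\Psi^\alpha\,\delta\Phi^\alpha).\tag{3.10}$$

Let $\varphi^i$ be the columns of $\Phi^\alpha$ and $\psi^i$ the rows of $\Psi^\alpha$, for $1\le i\le\nu$.

If $A_\alpha$ is a Jordan block, the polar part is $\sum_{i\le j}\varphi^i\psi^j\xi^{i-j-1}$. This is also the polar part of $\varphi\psi$, where $\varphi=\sum\varphi^i\xi^{i-1}$ and $\psi=\sum\psi^j\xi^{-j}$. The coefficient of $\xi^{-1}$ in $\psi\,\delta\varphi$ is $\sum\psi^i\delta\varphi^i$. So Lemma 3.1(d) gives (3.10).

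If $A_\alpha=\alpha I_\nu$ with $\nu\ge2$, the pole is simple and $\rho_\alpha=\Omega(\Phi^\alpha\Psi^\alpha)$. The partial sum $\sum_{i\le l}\varphi^i\psi^i$ has the same nonzero eigenvalues as the $l\times l$ corner of $R_\alpha$, so it is isospectral. Applying Lemma 3.2(a) $\nu$ times gives (3.10).

*The point $\lambda=\infty$.* Let $g,z,w$ correspond to $\widetilde V$ as in (2.2). By (3.6),

$$g^{-1}Lg=f\sigma+\mathrm{diag}(\Delta_1,\Delta_2),\qquad\Delta_i=O(\lambda^{-1}).$$

The matrix $g^{-1}\delta g$ is regular at infinity, and its diagonal blocks are $w\,\delta z$ and $-\delta z\,w$. By Lemma 3.1(a)–(c), $\Omega(L)$ equals $2f\,\delta\,\mathrm{tr}(w\,\delta z)$ plus terms that vanish above $\infty$. Therefore

$$\rho_\infty=-2\,\delta[f\,\mathrm{tr}(w\,\delta z)]_0.$$

Only $z_i,w_i$ with $i<k$ occur here. By (3.6), these are the coordinates on $M$.

Comparing with (3.4), we see that (3.9) says exactly that $\omega|_Z=0$. So every level set has dimension at most $D$, and the generic rank of $\mathcal F$ is at least $D$. Involutivity bounds this rank by $D$. By the theorem on dimensions of fibres, every component of a level set then has dimension at least $D$. Hence each component is Lagrangian. $\square$

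### 3.4. Liouville integrability of all the nonlinearized systems

**Theorem 3.3.** *For all $p,s,k,N$, every monic $f$ of degree $k$ and every $N\times N$ matrix $A$, there are $D=(p+s)N+kps$ polynomials on $M$ that commute with each other and with $\mathcal S$, and are independent on a dense open set. Hence the spatial system and all the temporal systems are Liouville integrable, with common integrals. If $A$ and $f$ are real, the same holds on $\mathbb R^{2D}$ with real polynomials.*

**Proof.** Put $A(\varepsilon)=(1-\varepsilon)A+\varepsilon\,\mathrm{diag}(1,\dots,N)$. Let $\mathcal F(\varepsilon)$ consist of the coefficients of $\mathcal P$ formed with $A(\varepsilon)$, together with the corner integrals of $J_1$ and $J_2$. These functions depend polynomially on $\varepsilon$. They are in involution for every $\varepsilon$, with respect to the same form $\omega$.

By Theorem 3.2, some $D$ of them, say $G_1,\dots,G_D$, are independent at $\varepsilon=1$. A Jacobian minor of the $G_i$ is thus a nonzero polynomial, so they are algebraically independent over $\mathbb C(\varepsilon)$. Let $\gamma$ bound their degrees as polynomials on $M$.

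Let $\mathcal B$ be the $\mathbb C(\varepsilon)$-algebra generated by $\mathcal F(\varepsilon)$. Let $\mathcal B_0$ be the set of values at $\varepsilon=0$ of those elements of $\mathcal B$ that have no pole there. Then $\mathcal B_0$ is a Poisson commutative algebra of polynomials containing $\mathcal S$. It remains to find $D$ independent elements in it.

The monomials of degree at most $l$ in the $G_i$ are $\binom{l+D}{D}$ linearly independent polynomials on $M$, each of degree at most $\gamma l$. Write their coefficients as the rows of a matrix. Choose a maximal square submatrix whose determinant has the least order at $\varepsilon=0$, and multiply on the left by its inverse.

By Cramer's rule, the new matrix has no pole at $\varepsilon=0$. It contains an identity submatrix, so its rows stay independent there. Thus $\mathcal B_0$ contains a space of dimension $\binom{l+D}{D}$ consisting of polynomials of degree at most $\gamma l$.

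Fix a monomial order. The nonzero elements of this space have $\binom{l+D}{D}$ distinct leading exponent vectors. If these vectors spanned a subspace of dimension less than $D$, they would be determined by $D-1$ of their coordinates. There would then be at most $(\gamma l+1)^{D-1}$ of them. This is impossible for $l=D!\,(\gamma+1)^{D-1}$, because then

$$\binom{l+D}{D}>\frac{l^D}{D!}\ge(\gamma l+1)^{D-1}.$$

So some $D$ elements of $\mathcal B_0$ have linearly independent leading exponent vectors. Different monomials in these elements have different leading monomials. The elements are therefore algebraically independent, and so functionally independent on a dense open set.

For real data the whole construction takes place over $\mathbb R$, and a nonzero real Jacobian minor is nonzero on a dense open subset of $\mathbb R^{2D}$. $\square$

The next theorem decides when integrals beyond $\mathcal S$ are needed.

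**Theorem 3.4.** *The algebra $\mathcal S$ contains $D$ independent functions if and only if $p=s=1$ and $A$ is invertible with one Jordan block for each eigenvalue. In every other case the spatial and temporal systems are superintegrable: they have more than $D$ independent common polynomial integrals.*

**Proof.** Under the stated conditions, $\mathcal F$ consists of the coefficients of $\mathcal P$ and, up to sign, the scalars $J_1,J_2$. These scalars are the eigenvalues of $L(0)$, so they are algebraic over $\mathcal S$. Theorem 3.2 gives the assertion.

In every other case there are two polynomials that commute with $\mathcal S$ but not with each other.

* If $p\ge2$, take $(J_1)_{11}$ and $(J_1)_{12}$. Their bracket is $\pm(J_1)_{12}$, which is nonzero because $GL_p$ acts faithfully on $M$. If $s\ge2$, use $J_2$.
* If some eigenvalue has two Jordan blocks, there are matrices $C,C'$ that commute with $A$ but not with each other. The flows of $\mathrm{tr}(\Phi C\Psi)$ and $\mathrm{tr}(\Phi C'\Psi)$ fix $L$, and their bracket is $\pm\mathrm{tr}(\Phi[C,C']\Psi)\neq0$.
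* If $Av=0$ with $v\ne0$, then (3.8) gives $\dot\Phi v=X_+(0)\Phi v$. The lower block row of $X_+(0)$ vanishes, so the entries of $\Phi_2v$ commute with $\mathcal S$. They do not commute with $\mathrm{tr}\,J_2$.

If two functions both depend on $D$ independent functions in involution, then they commute. So one member of our pair is independent of the $D$ integrals of Theorem 3.3. Moreover, a function that commutes with $D$ independent functions in involution depends on them. So $\mathcal S$ cannot contain $D$ independent functions. $\square$

### 3.5. Involutive solutions of the matrix hierarchy

By Theorem 3.1, every joint trajectory of $H_0$ and $H_m$ yields a solution $u(x,t_m)$ of (2.7), called an *involutive solution*.

A solution of (2.7) is of *finite type* if, for some $l\ge1$, there is a matrix polynomial $\mathcal L=\mathcal L_\ge=\lambda^l\sigma+O_{2l-1}$ with

$$\mathcal L_x=[U,\mathcal L],\qquad\mathcal L_{t_m}=[V^{(m)},\mathcal L].\tag{3.11}$$

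**Theorem 3.5.** *For a smooth solution $u$ of (2.7) on a rectangle, the following are equivalent.*

(a) *$u$ is an involutive solution for some $f$, $N$ and $A$.*

(b) *$u$ is of finite type.*

(c) *There is an $l$ such that, for any distinct nonzero $\alpha_1,\dots,\alpha_l$, $u$ is an involutive solution for the Bargmann constraint with $A=\mathrm{diag}(\alpha_1I_n,\dots,\alpha_lI_n)$.*

**Proof.** Clearly (c) implies (a). Taking $\mathcal L=\lambda\det(\lambda-A)L$ shows that (a) implies (b).

Assume (b), and expand

$$\widehat L=\frac{\mathcal L}{\prod_j(\lambda-\alpha_j)}=\widehat L(\infty)+\sum_j\frac{\alpha_jC_j}{\lambda-\alpha_j}.$$

Each $C_j$ satisfies (3.11) at $\lambda=\alpha_j$. Let $\Phi^{\alpha_j}$ be a fundamental matrix of the Lax pair at $\lambda=\alpha_j$, and put $\Psi^{\alpha_j}=(\Phi^{\alpha_j})^{-1}C_j$. Then (3.1) and (3.2) hold.

Since $\widehat L=\sigma+O_{-1}$, the degree one part of $\widehat L_x=[U,\widehat L]$ shows that the degree $-1$ part of $\widehat L$ is $\lambda^{-1}Q$. Hence $q=\sum\alpha_j(C_j)_{12}=\Phi_1A\Psi_2$ and $r=\widehat L(\infty)_{21}$. Finally, $\widehat L(0)_{21}=0$ gives $r=\sum(C_j)_{21}=\Phi_2\Psi_1$. $\square$

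The matrix in (c) is admissible. So once repeated eigenvalues are allowed, every solution of finite type comes from a system with the explicit integrals of Theorem 3.2.

## 4. Conclusions and remarks

The binary constrained flows of the Kaup–Newell hierarchy are Liouville integrable with no condition on the size of the potentials, the order of the constraint, or the matrix $A$. For admissible $A$ the integrals are explicit and all level sets are Lagrangian. For other $A$ the integrals come from the finite linear algebra procedure in the proof of Theorem 3.3, and we make no claim about their singular level sets.

**The scalar Bargmann case.** Take $p=s=1$, $k=0$ and $A=\mathrm{diag}(\lambda_1,\dots,\lambda_N)$ with distinct $\lambda_j$. The generating function $F=\sum F_i\lambda^{-i}$ of [5] is minus the determinant of the traceless part of $L$. Formula (3.7) becomes $H_m=2[\lambda^{m+1}\sqrt F]_0$. In particular, $H_0=F_1$ and $H_1=F_2-\frac14F_1^2$. So the constants $d_i$ in formula (3.30b) of the arXiv version of [5] should carry alternating signs, namely $d_i=\binom{-1/2}{i}$.

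**A zero eigenvalue.** Section 4 of [5] allows one $\lambda_j$ to vanish. The integrals used there are the $F_i$ and $\bar F_j=(\Psi\Phi)_{jj}$, and they do not suffice in that case. Indeed, $F-1$ vanishes at infinity and has poles only at the $N-1$ nonzero $\lambda_j$. These poles have order at most two, and the coefficient of $(\lambda-\lambda_j)^{-2}$ is $\lambda_j^2\bar F_j^2/4$. All these integrals are therefore functions of the $\bar F_j$ and $N-1$ residues, so at most $2N-1$ of them are independent. Theorem 3.3 shows that Liouville integrability nevertheless holds, and Theorem 3.4 shows that the system is superintegrable.

**The unitary reduction.** Let $k=0$ and let $A$ be positive diagonal, with repetitions allowed. Consider the real form of $M$ given by $\Psi_1=A^{1/2}\Phi_1^\dagger$ and $\Psi_2=A^{-1/2}\Phi_2^\dagger$. On it, $r=q^\dagger$ and $\omega$ is purely imaginary. The matrices $J_1,J_2,R_\alpha$ are Hermitian, and $L(\lambda)$ is conjugate to a Hermitian matrix for $\lambda>0$ away from its poles.

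Hence $\mathcal F$ is real and defines a real integrable system in the variables $x'=-ix$, $t'=-it_1$. Its level sets are compact, because $-\mathrm{tr}\,J$ is positive definite. Every initial point therefore gives a global bounded solution of the matrix derivative nonlinear Schrödinger equation

$$iq_{t'}=\tfrac12q_{x'x'}-\tfrac i2(qq^\dagger q)_{x'}.$$

By the Liouville–Arnold theorem [20], almost all of these solutions are quasi-periodic in both variables.
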